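\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Planar graphs have at least $2^n$ arboreal 3-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Harutyunyan and Mohar proved that a planar or projective planar graph of
order $n$ has at least $2^{n/9}$ 3-colorings whose color classes induce
forests. We raise this bound to $3\cdot 2^n$ in the plane and to
$3\cdot 2^{n-4}$ in the projective plane ($n\ge3$). We also show that a graph
of Euler genus $g$ with one such coloring has at least $2^{n-O(g)}$. Here the
base $2$ is optimal already on the torus, and a conjecture of Harutyunyan and
Mohar on toroidal graphs follows. All the bounds hold for lists of size three.
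\end{abstract}

\section{Introduction}

This paper is about the number of ways to split an embedded graph into three
induced forests. All graphs are simple unless stated otherwise. A vertex
coloring is \DEF{arboreal} if no cycle is monochromatic. A coloring of an
oriented graph is \DEF{acyclic} if no directed cycle is monochromatic (see
Neumann-Lara \cite{NL}), so an arboreal coloring of a graph is acyclic for all
its orientations. Planar graphs have arboreal 3-colorings (Chartrand et al.\
\cite{CKW}). Harutyunyan and Mohar \cite{HM} showed by discharging that a planar
or projective planar graph of order $n$ has at least $2^{n/9}\approx1.08^n$ of
them, even from lists. We know of no later improvement of this bound.

More is known about proper 5-colorings. A planar graph of order $n\ge3$ has at
least $60\cdot2^{n-3}$ of these (Birkhoff and Lewis \cite{BL}), and a
5-colorable graph on a fixed surface has $\Omega(2^n)$ (Thomassen \cite{T06}).
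The published bounds for lists of size five have smaller bases; see
\cite{T07,BGGSZ,DS} for the plane and \cite{PT} for other surfaces. Our main
result reaches the base $2$ for arboreal 3-colorings.

\begin{theorem}\label{thm:main}
Let $n\ge3$. A planar graph of order $n$ has at least\/ $3\cdot2^n$ arboreal
$3$-colorings, and a projective planar graph of order $n$ has at least\/
$3\cdot2^{n-4}$.
\end{theorem}

On other surfaces there may be no coloring at all, as $K_7$ shows. This is the
only obstacle to a bound of the same order.

\begin{theorem}\label{thm:genus}
There is an absolute constant $C$ such that every graph of order $n$ and Euler
genus $g$ that has an arboreal $3$-coloring has at least\/ $2^{n-Cg}$ of them.
The same is true for acyclic $3$-colorings of oriented graphs.
\end{theorem}

For arboreal colorings this is best possible apart from the value of $C$. To
see this, replace an edge $ab$ of $K_7$ by $n-7$ paths of length two. The
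resulting graph is toroidal. The graph $K_7-ab$ has exactly $90$ arboreal
3-colorings, and in each of them a monochromatic path joins $a$ and $b$. Every
new vertex thus has exactly two possible colors, which gives $\frac{45}{64}2^n$
colorings in total. A disjoint union of $m$ such graphs, with $n$ vertices
altogether, has Euler genus at most $2m$ and $(45/64)^m2^n$ colorings.

It was conjectured in \cite{HM} that deleting a suitable edge from a toroidal
graph leaves exponentially many arboreal 3-colorings. We confirm this.

\begin{corollary}\label{cor:torus}
Every toroidal graph $G$ of order $n$ with at least one edge has an edge $e$
such that $G-e$ has at least\/ $2^{n-2C}$ arboreal $3$-colorings.
\end{corollary}

Oriented toroidal graphs always have an acyclic 3-coloring (see
\cite{HM,AHKR}), so they have at least $2^{n-2C}$. An exponential bound for
them was also suggested in \cite{HM}.

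We give all proofs for lists. A \DEF{$3$-list-assignment} $L$ specifies a set
$L(v)$ of three colors for each vertex $v$, and an \DEF{$L$-coloring} is an
arboreal coloring in which every $v$ gets a color from $L(v)$.

\begin{theorem}\label{thm:list}
Theorems \ref{thm:main} and \ref{thm:genus} and Corollary \ref{cor:torus} hold
for colorings from any $3$-list-assignment $L$. Moreover, in a planar graph of
order $n$, every $L$-coloring of the two ends of an edge extends to at least\/
$2^{n-2}$ $L$-colorings of the graph.
\end{theorem}

The last bound is attained for every $n$: take equal lists, and a monochromatic
edge whose ends are adjacent to all other vertices. We do not determine the best
base for planar graphs without a precolored edge. It lies between $2$ and
$2.34$ (Proposition \ref{prop:upper}).

In Section 2 we order the vertices so that, with few exceptions, each has
between two and five earlier neighbors. This resembles the canonical orderings
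of de Fraysseix, Pach and Pollack \cite{FPP}, which have no such upper bound.
In Section 3 we color along the ordering. Counting the choices in a greedy
coloring is a familiar method; see \cite{DS}, and see Crane et al.\
\cite{CFLSW} for degenerate partitions of graphs of bounded degree. In our
setting a vertex may have only one choice, and we compensate for this by
weighting the faces that remain to be colored. The proofs are completed in
Section 4.

\section{Vertex orderings}

We write $\gamma(H)$ for the Euler genus of $H$, and use the following standard
facts (see \cite{MT}). Euler genus is additive over components and blocks, does
not increase when taking minors, and increases by at most $2$ when two vertices
are identified. If $|V(H)|\ge3$, then
\begin{equation}\label{eq:euler}
|E(H)|\le 3|V(H)|-6+3\gamma(H).
\end{equation}
By $H/S$ we denote the simple graph obtained by identifying all vertices of $S$,
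and $S+w$ stands for $S\cup\{w\}$. Constants implicit in $O(\cdot)$ are absolute.

In Sections 2 and 3, $G$ is a graph with vertex set $V$, $|V|\ge2$, embedded in
a surface $\Sigma$ of Euler genus $g$. We assume that $G$ is \DEF{saturated},
meaning that any two vertices incident with a common face are adjacent. In
particular, $G$ is connected. The \DEF{faces} of $G[S]$ are the components of
$\Sigma\setminus G[S]$. They need not be disks.

A \DEF{diamond} is a set of four vertices inducing $K_4$ minus an edge. A
\DEF{step} from a set $S\subseteq V$ adds to $S$ either
\begin{itemize}
\item[(i)] a vertex $v\notin S$ with at most five neighbors in $S$, or
\item[(ii)] a diamond $Y$ disjoint from $S$, each vertex of which has at most
six neighbors in $S\cup Y$.
\end{itemize}
A \DEF{schedule} from $S$ to $S'$ is a sequence of steps turning $S$ into $S'$.
A step is \DEF{good} if it adds a single vertex $v$ with $d\ge2$ neighbors in
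$S$, and \DEF{bad} otherwise. A good step divides the face of $G[S]$ containing
$v$ into $f\le d$ faces, and its \DEF{defect} is $d-f$. Good steps of defect $0$
have \DEF{cost} $0$, good steps of defect $1$ have cost $4$, and all other steps
have cost $62$. The cost of a schedule is the sum of the costs of its steps.

This section establishes the existence of cheap schedules.

\begin{theorem}\label{thm:order}
{\rm(a)} If $g\le1$ and $v_1v_2$ is an edge, then there is a schedule from
$\{v_1,v_2\}$ to $V$ of cost at most\/ $4g$.

{\rm(b)} If $g\ge1$, then there is a nonempty set $I$ of $O(g)$ vertices and a
schedule from $I$ to $V$ of cost $O(g)$.
\end{theorem}

Let $K(S)$ be the largest set $X\subseteq V\setminus S$ in which every vertex
has at least six neighbors in $S\cup X$; it is the union of all such sets. We
call $S$ \DEF{closed} if $K(S)=\emptyset$. The set $S\cup K(S)$ is always
closed. If $S$ is closed, then by repeatedly deleting a vertex outside $S$ of
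degree at most five, we obtain a \DEF{degenerate ordering} of $V\setminus S$:
each vertex has at most five neighbors that precede it or lie in $S$.

\begin{lemma}\label{lem:next}
Let $S\ne V$ be a nonempty closed set such that $G[S]$ has no isolated
vertices. There is a good step from $S$, adding a vertex $w$, such that every
vertex of $K(S+w)$ has at most one neighbor in $S$.
\end{lemma}

\begin{proof}
Some $u\in S$ has neighbors both in and outside $S$, so there are consecutive
edges $uu'$, $uz$ at $u$ with $u'\in S$ and $z\notin S$. By saturation, $z$ has
two neighbors in $S$. Fix a degenerate ordering of $V\setminus S$ and let $w$ be
its first vertex with at least two neighbors in $S$. Adding $w$ is a good step.
If the last vertex of $K(S+w)$ came after $w$, it would have six neighbors that
precede it or lie in $S$. So all vertices of $K(S+w)$ precede $w$, and the lemma
follows from the choice of $w$.
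\end{proof}

\begin{lemma}\label{lem:core}
Let $w\notin S$ have a neighbor in $S$. Suppose that $X=K(S+w)$ is nonempty and
that each of its vertices has at most one neighbor in $S$. Let $h$ be the Euler
genus of $J=G[(S+w)\cup X]/S$. Then $h\ge2$, and at most\/ $6h$ edges join $X$
to $S+w$.
\end{lemma}

\begin{proof}
Let $e=|E(G[X])|$ and let $b$ count the edges from $X$ to $S+w$. Then
$2e+b\ge6|X|$ and $|X|\ge5$. All these edges remain distinct in $J$, so
(\ref{eq:euler}) gives $e+b+1\le3|X|+3h$, and thus $b\le6h-2$. Applied to
$G[X]$, it gives $e\le3|X|-6+3h$, and thus $b\ge12-6h$. Hence $h>1$.
\end{proof}

The next two lemmas are needed only for part (b) of Theorem \ref{thm:order}.
The first is a standard fact, whose proof we include for completeness.

\begin{lemma}\label{lem:contract}
If $J$ is a connected induced subgraph of $H$, then
$\gamma(H/V(J))\le\gamma(H)-\gamma(J)$.
\end{lemma}

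\begin{proof}
Embed $H$ with Euler genus $\gamma(H)$ and take a regular neighborhood of $J$.
It has Euler genus $g_0\ge\gamma(J)$. Let the $i$th component of its complement
have Euler genus $g_i$ and $b_i$ boundary circles. Adding Euler characteristics
yields $\gamma(H)=g_0+\sum_{i\ge1}(g_i+2b_i-2)$. In the $i$th component, shrink
each boundary circle to a vertex and identify these $b_i$ vertices. This gives
a graph of Euler genus at most $g_i+2(b_i-1)$. Gluing these graphs at their new
vertices gives $H/V(J)$, possibly with parallel edges.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $X\subseteq V\setminus S$ be a nonempty set in which every vertex has at
least six neighbors in $S\cup X$. Let $b$ edges join $X$ to $S$, and put
$t=\gamma(G[X])+b$. There is a nonempty set $I\subseteq X$ of size $O(t)$ and a
schedule from $S\cup I$ to $S\cup X$ with $O(t)$ bad steps.
\end{lemma}

\begin{proof}
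By additivity we may assume that $H=G[X]$ is connected. Since planar graphs have
a vertex of degree at most five, $t\ge1$. We may also assume that $|X|\ge3$, as
otherwise $I=X$ works. Degrees and neighborhoods below refer to $H$. In a 2-cell
embedding of $H$ of minimum Euler genus, the degrees and face lengths satisfy
$$\sum_v(\deg v-6)+2\sum_F(|F|-3)=6\gamma(H)-12 .$$
The negative terms on the left add up to at least $-b$. Hence
$\sum_v|\deg v-6|$ and $\sum_F(|F|-3)$ are both $O(t)$.

Let $D$ consist of one arbitrary vertex of $H$ and all vertices that have degree
other than six, lie on a nontriangular face, or are joined to $S$. Let
$A=D\cup N(D)$. Then $|A|=O(t)$. The six neighbors of a vertex outside $D$ lie
on a 6-cycle, its \DEF{link}.

If $z\notin D$ and $N[z]$ avoids $D$, then $N[z]$ contains a diamond. Indeed,
otherwise the connected graph induced by $N(z)$ has no induced path on three
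vertices. Then $N[z]$ induces a $K_7$ whose vertices have degree six, so it is
all of $H$, contrary to $D\ne\emptyset$.

At most $6|A|$ vertices of $H-A$ have a neighbor in $A$. So $H-A$ has at most
$6|A|$ components, and by the previous paragraph those without a diamond have at
most $6|A|$ vertices together. Let $I$ consist of these vertices and $A$. It
remains to add each other component using $O(1)$ bad steps. Let $U$ be the part
of the component not yet added, and let $N(U)\ne\emptyset$ be the set of its
neighbors outside $U$. We maintain the following property, which holds
initially.
\begin{itemize}
\item[(P)] $H[U]$ is connected and contains a diamond, $U\cup N(U)$ avoids $D$,
and each vertex of $N(U)$ has a neighbor outside $U$.
\end{itemize}
Let $Y\subseteq U$ be a diamond. If $|U|\le148$, add the vertices of
$U\setminus Y$ in order of decreasing distance from $Y$ in $H[U]$, and then add
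$Y$. These are steps, since each vertex of $U\setminus Y$ has a later neighbor.

Suppose that $|U|>148$. Let $R$ be the set of vertices of $U$ with at least two
neighbors outside $U$. The link of any vertex of $N(U)$ has an edge leaving $U$,
so every vertex of $N(U)$ has a neighbor in $R$. In particular $R\ne\emptyset$.
We may assume that $R\not\subseteq Y$. For if $R\subseteq Y$, then
$N(U)\subseteq N(Y)$. At most $4(1+6+30)=148$ vertices are within distance two
of $Y$ in $H$, and any other vertex $z\in U$ has $N[z]\subseteq U\setminus Y$.
We can then replace $Y$ by a diamond in $N[z]$.

Choose $w\in R$ as far from $Y$ in $H[U]$ as possible, so $w\notin Y$. We claim
that $H[U]-w$ is connected. If not, it has a component $Q$ disjoint from $Y$.
Its vertices are farther from $Y$ than $w$ is, so $Q$ avoids $R$. The link of
$w$ meets $Q$ and is not contained in $Q$, so it has an edge from $Q$ to a vertex
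$z\notin Q$, and necessarily $z\notin U$. The link of $z$, with $w$ deleted, is
a path that meets $Q$ and has a vertex outside $U$. So it has an edge $uz'$ with
$u\in Q$ and $z'\notin U$. Now $u$ is adjacent to $z$ and $z'$, so $u\in R$, a
contradiction.

Thus adding $w$ is a good step and $U\setminus\{w\}$ satisfies (P). We repeat
this until $|U|\le148$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\eta(S)$ be the number of edges of $G[S]$ minus the numbers of its vertices
and faces. Then $\eta(\emptyset)=-1$, and $\eta(V)\le g-2$ by Euler's formula.
Adding a vertex with $d$ neighbors in $S$ that divides its face into $f$ faces
changes $\eta$ by $d-f$. This is always at least $-1$, and for a good step it is
the defect.

(a) When $G[S]$ is connected, the graph $J$ of Lemma \ref{lem:core} is a minor
of $G$, so $h\ge2$ is impossible. Taking $S=\{v_1\}$ and $w=v_2$, we see that
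$\{v_1,v_2\}$ is closed. Lemmas \ref{lem:next} and \ref{lem:core} then allow us
to reach $V$ by good steps, keeping the current set connected and closed. Since
$\eta(\{v_1,v_2\})=-2$, the defects add up to at most $g$. So the cost is at
most $4g$.

(b) If $K(\emptyset)\ne\emptyset$, let $S_0=K(\emptyset)$. Lemma \ref{lem:flat}
gives a set $I$ of size $O(g)$ and a schedule from $I$ to $S_0$ with $O(g)$ bad
steps. If $K(\emptyset)=\emptyset$, take a degenerate ordering of $V$, let $v_2$
be its first vertex with an earlier neighbor $v_1$, and put $I=S_0=\{v_1,v_2\}$.
The vertices before $v_2$ are independent, so the ordering stays degenerate when
$v_1,v_2$ are moved to the front. In both cases $S_0$ is closed, and $G[S_0]$
has no isolated vertices and at most $g$ components (in the first case they are
all nonplanar). Hence $\gamma(G/S_0)\le3g$.

Starting from $S=S_0$, we repeat the following until $S=V$. Choose $w$ by Lemma
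\ref{lem:next}, put $X=K(S+w)$, and replace $S$ by $S^*=(S+w)\cup X$. This set
is again closed and induces no isolated vertices.

If $X=\emptyset$, this is one good step and $\gamma(G/S^*)\le\gamma(G/S)$.
Otherwise take $J$ and $h$ as in Lemma \ref{lem:core}. Lemma \ref{lem:flat},
with $t\le7h$, gives a set $I'\subseteq X$ of size $O(h)$ and a schedule from
$(S+w)\cup I'$ to $S^*$ with $O(h)$ bad steps. We get from $S$ to $(S+w)\cup I'$
in $O(h)$ steps by restricting a degenerate ordering of $V\setminus S$ to
$I'+w$. Since $S$ is closed, every component of $G[X]$ contains a neighbor of
$w$. So $J$ is a connected induced subgraph of $G/S$, and Lemma
\ref{lem:contract} gives $\gamma(G/S^*)\le\gamma(G/S)-h$.

The values of $h$ therefore add up to at most $3g$, and the whole schedule has
$O(g)$ bad steps. Only the $O(g)$ vertices in $I$ or in bad steps can decrease
$\eta$, so the defects of the good steps add up to $O(g)$. Thus $O(g)$ steps
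have nonzero cost.
\end{proof}

\section{Extendability}

Fix a 3-list-assignment $L$ for $G$. We shall record which colored vertices are
already connected in their color. A \DEF{precoloring} is a pair $(\phi,T)$,
where $T$ is a forest with $V(T)\subseteq V$ and $\phi$ is a coloring of $V(T)$
that is constant on each component, or \DEF{tree}, of $T$. We require that
vertices of the same color that are adjacent in $G$ lie in the same tree. The
edges of $T$ need not belong to $G$.

An \DEF{extension} to a set $Y\subseteq V\setminus V(T)$ colors $Y$ from the
lists so that $T$, together with $Y$ and all monochromatic edges of $G$ having
an end in $Y$, is a forest. The result is again a precoloring.

A color of $L(v)$ is \DEF{available} at an uncolored vertex $v$ if at most one
neighbor of $v$ has it. Using an available color gives an extension. The next
lemma is a small case of the Brooks-type theorem of Borodin, Kostochka and Toft
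\cite{BKT}.

\begin{lemma}\label{lem:greedy}
Suppose that a step from $S$ adds the uncolored set $Y$, and that all colored
neighbors of $Y$ lie in $S$. Then the precoloring has an extension to $Y$.
\end{lemma}

\begin{proof}
A vertex with at most six colored neighbors has an available color unless it
sees each color of its list exactly twice. This settles the case $|Y|=1$. Let
$Y=\{u,u',z,z'\}$ be a diamond with $z,z'$ nonadjacent. In the orders used below
every vertex but the last has a later neighbor, so only the last needs checking.

Try the order $z,z',u',u$. If this fails, then $u$ has three precolored
neighbors, their colors lie in $L(u)$, and these colors are not all equal. So
some $a\in L(u)$ occurs on exactly one of them. Start again. If $a$ is available
at both $z$ and $z'$, give it to both and then color $u',u$. This succeeds as
$u$ sees $a$ three times. If $a$ is not available at $z$, say, give it to $u$
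and then color $z',u',z$. This succeeds as $z$ either sees the color
$a\notin L(z)$ or sees $a$ at least three times.
\end{proof}

A \DEF{corner} of $G[S]$ is an angle between consecutive edges at a vertex. A
vertex of degree $d$ has $\max\{d,1\}$ corners, and each belongs to one face.
Given a precoloring with $S\subseteq V(T)$, the \DEF{excess} of a face $F$ of
$G[S]$ is the number of corners of $F$ minus the number of trees that contain a
vertex incident with $F$. It is nonnegative. We call $F$ \DEF{empty} if it
contains no vertex of $G$, and we put
$$\omega_F(x)=\begin{cases}
2^{1-x}&\text{if $x\ge1$},\\
3/2&\text{if $x=0$ and $F$ is not empty},\\
1&\text{if $x=0$ and $F$ is empty}.
\end{cases}$$
This function is nonincreasing, and $1\le2^x\omega_F(x)\le2$.

\begin{theorem}\label{thm:count}
Let $S\ne\emptyset$, let $F$ be a face of $G[S]$, and let $U$ be the set of
vertices of $G$ lying in $F$. Suppose that there is a schedule from $S$ to
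$S\cup U$ of cost $q$. Let $(\phi,T)$ be a precoloring with
$S\subseteq V(T)\subseteq V\setminus U$ in which $F$ has excess $x$. Then
$(\phi,T)$ has at least\/ $2^{|U|-q}\,\omega_F(x)$ extensions to $U$.
\end{theorem}

\begin{proof}
We use induction on $|U|$. If $U=\emptyset$, then $\omega_F(x)\le1$ and we are
done. Otherwise, let the first step add $Y$ at cost $q_0$. Let $F_1,\dots,F_f$
be the faces of $G[S\cup Y]$ inside $F$, and let $U_i$ be the set of vertices in
$F_i$. Each later step lies within one $F_i$, and its validity and cost depend
only on earlier steps in that face. So the remaining steps split into schedules
from $S\cup Y$ to $S\cup Y\cup U_i$, of total cost $q-q_0$.

Consider an extension $\psi$ to $Y$. We shall extend it to $U_1,\dots,U_f$ in
this order. Coloring one face may join trees and so raise the excess of a later
face. To control this, define a bipartite multigraph $B$. Its nodes are the
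trees of $\psi$ meeting the boundary of some $F_i$, and the pairs $(F_i,a)$,
where $a$ is a color. Each corner of $F_i$ at a vertex $u$ of color $a$ gives an
edge between $(F_i,a)$ and the tree of $u$. Write $r$ for the cycle rank (edges
minus nodes plus components). Insert the edges of $B$ face by face, and let
$y_i$ be the increase of $r$ caused by $F_i$. Then $\sum_iy_i=r(B)$, and $y_i>0$
exactly when $i$ is the largest index of a face on some cycle of $B$. Here two
parallel edges count as a cycle.

Let $B_{<i}$ be the graph just before the edges of $F_i$ are inserted. Then
$y_i$ is the number of corners of $F_i$ minus the number of components of
$B_{<i}$ containing the trees of these corners. If an extension to
$U_1\cup\dots\cup U_{i-1}$ joins two trees, then they lie in the same component
of $B_{<i}$, because a path of color $a$ enters and leaves $U_j$ at vertices of
color $a$ incident with $F_j$. Hence $F_i$ has excess at most $y_i$ when its turn
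comes. By induction, $\psi$ has at least $2^{|U|-|Y|-q+q_0-x}\,W(\psi)$
extensions, where
\begin{equation}\label{eq:W}
W(\psi)=2^x\prod_i\omega_{F_i}(y_i)
=2^{x-r(B)}\prod_i 2^{y_i}\omega_{F_i}(y_i).
\end{equation}
The factor $2^{y_i}\omega_{F_i}(y_i)$ equals $2$ if $y_i>0$. It is at least
$3/2$ if $F_i$ is not empty, and always at least $1$. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_\psi W(\psi)\ge 2^{|Y|-q_0}\cdot2^x\omega_F(x).
\end{equation}

\medskip
\textbf{Steps of cost 62:} An extension $\psi$ exists by Lemma \ref{lem:greedy}.
Choosing one edge of $B$ at each tree gives a forest, so $r(B)$ is at most the
number of corners of $F_1,\dots,F_f$ minus the number of trees in $B$. Before the
step the corresponding difference was $x$. Inserting an isolated vertex does not
change it, and each of the at most $19$ new edges raises it by at most $3$. Thus
$W(\psi)\ge2^{-57}$, which gives (\ref{eq:goal}).

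\medskip
\textbf{Notation for good steps:} Let $Y=\{v\}$, and let $u_1,\dots,u_d$ be the
neighbors of $v$ in $S$, in cyclic order, where $2\le d\le5$. Let $m_a$ of them
have color $a$. A color is \DEF{blocked} if two of the $u_i$ have this color and
lie in the same tree. The extensions to $v$ correspond to the unblocked colors
$c\in L(v)$, and we write $B^c$ and $W_c$ for the associated $B$ and $W$. Let
$B^0$ be defined like $B$, but using the trees of $T$ and omitting the corners at
$v$. Thus $B^c$ arises from $B^0$ by merging $m_c$ trees and $v$ into one node and
adding $d$ edges at this node. A subscript $a$ denotes the part of color $a$.

Let $Z$ be the multigraph on $F_1,\dots,F_f$ that has, for each $i$, an edge of
color $\phi(u_i)$ joining the faces on the two sides of $vu_i$. Let $Z_a$ be its
spanning subgraph formed by the edges of color $a$. Every component of $B^0_a$
contains a node $(F_i,a)$, and faces adjacent in $Z_a$ give nodes in the same
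component. So $B_a^0$ has $\delta_a\ge0$ fewer components than $Z_a$.

Suppose that $F$ has $\ell_a$ corners of color $a$, lying in $t_a$ trees. Put
$x_a=\ell_a-t_a$, so that $x=\sum_ax_a$. The graph $B^0_a$ has $t_a+f$ nodes and
at most $\ell_a+m_a$ edges. The graph $B_c^c$ is connected, with $t_c-m_c+1+f$
nodes and at most $\ell_c+m_c+d$ edges. Therefore
\begin{equation}\label{eq:parts}
r(B^0_a)\le x_a+r(Z_a)-\delta_a,\qquad r(B^c_c)\le x_c+2m_c+d-f,
\end{equation}
with equality if no $u_i$ is isolated in $G[S]$. Since $B^c_a=B^0_a$ for $a\ne c$,
\begin{equation}\label{eq:rank}
r(B^c)\le x+2m_c+(d-f)+\sum_{a\ne c}\bigl(r(Z_a)-\delta_a\bigr).
\end{equation}
Note also that if $\phi(u_j)=c$, then each face $F_i$ along $vu_j$ has $y_i>0$,
as its corners at $v$ and $u_j$ give parallel edges of $B^c$.

\medskip
\textbf{Steps of defect 1:} We need one color $c$ with $W_c\ge1/4$. Some face
$F_i$ has two corners at $v$, so $y_i>0$. The graph $Z$ consists of two cycles
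(possibly loops) with one common vertex. If $m_c=0$ for some $c\in L(v)$, then
$r(B^c)\le x+3$ by (\ref{eq:rank}), and we are done by (\ref{eq:W}). Otherwise
choose $c\in L(v)$ with $m_c=1$. If the edge of color $c$ is a loop, then the
other cycle carries both other colors of $L(v)$, and again $r(B^c)\le x+3$. If
it is not a loop, then $r(B^c)\le x+4$ and two faces have $y_i>0$. In each case
$W_c\ge1/4$.

\medskip
\textbf{Steps of defect 0:} Now $f=d$, and we let $F_i$ be the face between
$vu_i$ and $vu_{i+1}$, with indices modulo $d$. The graph $Z$ is a $d$-cycle. No
$u_i$ is isolated in $G[S]$, as $Z$ has no loops. Inequality (\ref{eq:goal}) asks
for $\sum_cW_c\ge4$ if $x>0$, and for $\sum_cW_c\ge3$ if $x=0$.

Call $F_i$ an \DEF{$a$-face} if $\phi(u_i)=\phi(u_{i+1})=a$, and let $p_a$ be
the number of $a$-faces. Call $F_i$ \DEF{marked} if $i$ is the largest index of a
face on some cycle of $B^0$. Such a cycle becomes a closed trail of $B^c$, so a
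marked face has $y_i>0$ for every $c$. An empty $a$-face is marked: by saturation
$u_i$ and $u_{i+1}$ are adjacent, so they lie in one tree and give parallel edges
of $B^0$. Put $b_i=2$ if $F_i$ is marked, $b_i=3/2$ if it is an unmarked $a$-face
for some $a$, and $b_i=1$ otherwise. Then the factor of $F_i$ in (\ref{eq:W}) is
at least $b_i$.

\smallskip
\emph{Case 1: all $u_i$ have the same color $a$.} There are at least two colors
$c\in L(v)\setminus\{a\}$. We show that each supplies half of the required
extensions. By (\ref{eq:rank}), $r(B^c)\le x+1$. The corners of the faces $F_i$
at $u_i$ and $u_{i+1}$ form a closed trail through all nodes $(F_i,a)$, so
$y_d>0$. If $d\ge3$, then $W_c\ge\frac12\cdot2\cdot(3/2)^2>2$. If $d=2$ and
$y_1>0$, then $W_c\ge2$.

If $d=2$ and $y_1=0$, we count the extensions directly instead of using
(\ref{eq:W}). Here $u_1$ and $u_2$ lie in different trees. So they are
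nonadjacent and $F_2$ is not empty. Add the edge $u_1u_2$ to the forest. Then
$F_1$ has excess $1$, and we apply induction to it with $\omega_{F_1}(1)=1$.
Now delete the added edge. In every extension to $U_1$ so obtained, $u_1$ and
$u_2$ are still in different trees, although their trees lie in one component
of $B^c_{<2}$. Hence $F_2$ has excess at most $y_2-1\le x$, and induction applies
to it with weight at least $\omega_F(x)$. This gives at least
$2^{|U|-1-q}\omega_F(x)$ extensions in which $v$ has color $c$, as required.

\smallskip
From now on the $u_i$ do not all have the same color, so $r(Z_a)=0$ for all $a$.
Define
$$\mu_a=2^{\delta_a}\prod_{F_i\text{ an $a$-face}}b_i\ \ge\ (3/2)^{p_a}.$$
For an unblocked $c\in L(v)$, exactly $2m_c-p_c$ faces lie along edges $vu_j$
with $\phi(u_j)=c$. Each contributes a factor $2$ to (\ref{eq:W}), and none is an
$a$-face with $a\ne c$. Together with (\ref{eq:rank}), this gives
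\begin{equation}\label{eq:key}
W_c\ge2^{-p_c}\prod_{a\ne c}\mu_a .
\end{equation}
The right side may be doubled if there is a marked face $F_i$ for which
$\phi(u_i)$, $\phi(u_{i+1})$ and $c$ are distinct.

We claim that $\mu_a\ge2$ for every blocked color $a$. This is clear if
$\delta_a>0$. Otherwise, let $u_i$ and $u_j$ lie in one tree of color $a$. As
$\delta_a=0$, their edges lie in one component of $Z_a$. So all the faces from
$vu_i$ to $vu_j$, in one direction around $v$, are $a$-faces. Their corners
yield a closed trail in $B^0$, so one of them is marked. This proves the claim.

\smallskip
\emph{Case 2: some color $a$ has $m_a\ge2$ and $\mu_a\ge2$.} Since $d\le5$, there
are distinct $c,c'\in L(v)\setminus\{a\}$ with $m_{c'}\le1$. If $c$ is blocked,
then $W_{c'}\ge\mu_a\mu_c\ge4$. Otherwise (\ref{eq:key}) gives
$$W_c+W_{c'}\ge2\bigl(2^{-p_c}+(3/2)^{p_c}\bigr)\ge4 .$$

\smallskip
\emph{Case 3: there is no such color.} Then no color is blocked and no $a$-face
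is marked, for any $a$. For $c\in L(v)$ we have $W_c\ge V_c$, where
$V_c=2^{-p_c}\prod_{a\in L(v)\setminus\{c\}}(3/2)^{p_a}$. Since $d\le5$, and
$p_c\le m_c-1$ whenever $m_c>0$, the possibilities up to order are as follows.
$$\begin{array}{c|cccccc}
(p_c)_{c\in L(v)}&(0,0,0)&(1,0,0)&(1,1,0)&(2,0,0)&(2,1,0)&(3,0,0)\\ \hline
\sum_cV_c&3&7/2&15/4&19/4&39/8&55/8\\
\min_cV_c&1&1/2&3/4&1/4&3/8&1/8
\end{array}$$
The sum is always at least $3$, which settles the case $x=0$. Suppose that $x>0$.
Equality in (\ref{eq:parts}) gives $x=r(B^0)+\sum_a\delta_a$. So either some
$\delta_a$ is positive, or some face $F_i$ is marked, in which case
$\phi(u_i)\ne\phi(u_{i+1})$. Either way, $W_c\ge2V_c$ for some $c\in L(v)$, by
(\ref{eq:key}) and the remark following it. Hence
$\sum_cW_c\ge\sum_cV_c+\min_cV_c\ge4$.
\end{proof}

\section{Proof of the main theorem}

We prove Theorem \ref{thm:list}, which contains Theorems \ref{thm:main} and
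\ref{thm:genus} and Corollary \ref{cor:torus} as the case of equal lists.

\begin{proof}[Proof of Theorem \ref{thm:list}]
Let $G_0$ be a graph of order $n$ and Euler genus $g$ with a 3-list-assignment
$L$. We may assume that $n\ge3$, since otherwise every coloring is arboreal.
Embed $G_0$ with Euler genus $g$, and add edges inside faces until the graph is
saturated. Call the result $G$.

Suppose first that $g\le1$. Let $v_1v_2$ be an edge and $S=\{v_1,v_2\}$. The
graph $G[S]$ has one face, which is not empty and has two corners. Its excess is
$1$ if $v_1,v_2$ get the same color, and $0$ otherwise. By Theorems
\ref{thm:order}(a) and \ref{thm:count}, each coloring of $S$ extends to at least
$2^{n-2-4g}$ $L$-colorings of $G$, and to at least $\frac32\cdot2^{n-2-4g}$ if
the two colors differ. The colors differ in at least six of the nine colorings
of $S$. So $G$, and hence $G_0$, has at least $12\cdot2^{n-2-4g}=3\cdot2^{n-4g}$
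$L$-colorings. This proves the list version of Theorem \ref{thm:main}, the
statement about a precolored edge, and the case $g=0$ of Theorem \ref{thm:genus}.

Now let $g\ge1$, and take the set $I$ and the schedule from Theorem
\ref{thm:order}(b). Let $\phi$ be any coloring of $I$, and let $T$ be a maximal
forest on $I$ consisting of monochromatic edges of $G[I]$. Then $(\phi,T)$ is a
precoloring. As in Section 3, the schedule splits into schedules for the faces of
$G[I]$, and we apply Theorem \ref{thm:count} to these faces one after another.
The excess of a face never exceeds its number of corners, and $G[I]$ has $O(g)$
corners by (\ref{eq:euler}). We obtain at least $2^{n-Cg}$ extensions to
$V\setminus I$, for an absolute constant $C$.

In each of them, every monochromatic cycle lies in $G[I]$. Indeed, suppose that
such a cycle has an edge $e$ outside $G[I]$. Replacing its edges in $G[I]$ by
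paths of $T$ gives a closed walk that uses $e$ exactly once, which is impossible
in a forest. Hence, if $\phi$ is the restriction of an $L$-coloring of $G_0$, all
these extensions are $L$-colorings of $G_0$. Likewise, if $\phi$ is the
restriction of an acyclic coloring from $L$ of an orientation of $G_0$, they are
all acyclic. This proves the list version of Theorem \ref{thm:genus}.

Finally, let $G_0$ be toroidal, and let $H$ be the union of its subgraphs of
minimum degree at least six. If there are none, let $e$ be any edge. Otherwise,
by (\ref{eq:euler}), $H$ is 6-regular and each of its components has Euler genus
$2$. So $H$ is connected, and we let $e$ be any edge of $H$. In both cases
$G_0-e$ is 5-degenerate, and thus has an $L$-coloring obtained by choosing
available colors greedily. By the previous part it has at least $2^{n-2C}$.
\end{proof}

We close with the upper bound for the plane announced in the introduction.

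\begin{proposition}\label{prop:upper}
For infinitely many $n$ there is a planar graph of order $n$ with $O(2.34^n)$
arboreal $3$-colorings.
\end{proposition}

\begin{proof}
Let $H_0$ be a triangle, and obtain $H_{j+1}$ from a plane $K_4$ by filling each
of its three inner faces with a copy of $H_j$. Then $H_j$ has $n=(3^j+5)/2$
vertices. It is chordal, so a coloring is arboreal exactly when no triangle is
monochromatic. Let $\alpha_j$ and $\beta_j$ count the arboreal 3-colorings
extending a given coloring of the outer triangle with three and with two colors,
respectively. Then $\alpha_0=\beta_0=1$, and considering the color of the central
vertex gives
$$\alpha_{j+1}=3\alpha_j\beta_j^2,\qquad
\beta_{j+1}=\beta_j^3+\alpha_j^2\beta_j .$$
Thus $M_j=\max\{\alpha_j/\sqrt2,\beta_j\}$ satisfies $M_{j+1}\le3M_j^3$. As
$(\alpha_2,\beta_2)=(36,26)$, we have $3M_2^2=2028$, and so
$3M_j^2\le2028^{3^{j-2}}$ for $j\ge2$. The number of colorings is therefore
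$6\alpha_j+18\beta_j=O(2028^{n/9})$, and $2028^{1/9}<2.34$.
\end{proof}

\end{document}
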